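\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[margin=1.1in, top=1in, bottom=1in]{geometry}
\usepackage[T1]{fontenc}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\Alg}{\mathfrak{A}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\oG}{\overline{\Gamma}}

\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}
\numberwithin{thm}{section}

\title[KMS states of the toric code]{KMS states of the three-dimensional toric code and Gibbs measures of the loop $O(1)$ model}
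\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the loop $O(1)$ model on $\Z^d$. We prove that it has exactly one Gibbs measure
throughout its subcritical phase, in every dimension and with no assumption of translation
invariance. This extends the Aizenman--Higuchi theorem from interfaces in the plane to
lines in space. We show that an arbitrary boundary condition at distance $n$ has influence
at most $n^{-(d-1)/2}$, up to a power of $\log n$, and that this exponent is optimal. We
apply our result to show that the three-dimensional Ising gauge theory has a unique Gibbs
measure, and that the three-dimensional toric code has a unique KMS state, at every
positive temperature other than the critical one. At the critical temperature we obtain
uniqueness only among translation-invariant states.
\end{abstract}

\maketitle

\section{Introduction}

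An equilibrium state of a lattice system can break translation symmetry by carrying an
infinite defect that stays in one place. Whether this happens is expected to depend on the
dimension of the defect: surfaces can be rigid, but lines should always fluctuate out of
sight. For the interfaces of the planar Ising model this is the theorem of Aizenman
\cite{Ai1} and Higuchi \cite{Hi}. Quantitative versions were proved by Coquille and
Velenik \cite{CV} and, for planar Potts models, by Coquille, Duminil-Copin, Ioffe and
Velenik \cite{CDIV}. On the other hand, Borgs \cite{Bo} showed that four-dimensional
lattice gauge theories with finite abelian gauge group have states containing a rigid sheet
of magnetic flux at low temperature.

In three dimensions the magnetic flux of Wegner's Ising gauge theory \cite{We} forms lines.
Borgs proved that at low temperature there is only one translation-invariant equilibrium
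state. The problem we address is whether there are any other equilibrium states in the
low-temperature phase. It has a counterpart for Kitaev's toric code \cite{Ki}. In two
dimensions the toric code has a single KMS state at each positive temperature
\cite{AFH, OP}. In three dimensions it has a phase transition, inherited from the gauge
theory \cite{CC}, and one would like to know its KMS states on both sides of the transition.

Both questions concern the loop $O(1)$ model, in which an even subgraph $\omega$ of $\Z^d$
has weight $x^{|\omega|}$. Low temperature corresponds to $x$ below a critical value $x_c$.
For $x>x_c$, uniqueness of the Gibbs measure was obtained by Hansen and Klausen \cite{HK}.
For $x<x_c$ and $d=2$ it is the Aizenman--Higuchi theorem. We know of no earlier proof for
$d\geq 3$ and $x<x_c$, even when $x$ is small. The difficulty is that a boundary condition
can force long lines across a box, however unlikely such lines are in the bulk. The proofs
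in \cite{Ai1, Hi, CV, CDIV} control these lines using planarity.

Our main result, Theorem~\ref{thm:sub}, settles the subcritical case in all dimensions. It
says that, uniformly over boundary conditions at distance $n$, the law of the configuration
near the origin is within $n^{-(d-1)/2}$ of a fixed limit, up to a power of $\log n$. The
proof does not try to locate the forced lines. We bound the probability that one of them
visits the origin by a weighted sum of two-point functions over an annulus. The
Ornstein--Zernike asymptotics of Campanino, Ioffe and Velenik \cite{CIV} show that this sum
is log-convex in the position of the origin, up to a constant, on the scale $\sqrt n$. The
FKG inequality then turns the sum back into a probability. So a line that is likely to visit
the origin is likely to pass close to a positive proportion of a box of side $\sqrt n$. But
we also show that the forced lines visit only $O(\sqrt n)$ points of that box.

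To pass to the toric code we use the principle that a KMS state splits into a
quasi-invariant measure on the spectrum of a commutative subalgebra and a contribution from
isotropy. It is due to Neshveyev \cite{N} for groupoids and to Afsar and Sims \cite{AS} for
twisted groupoids, and Polo Ojito and Prodan \cite{OP} used it for abelian Kitaev models.
In our case there is no contribution from isotropy, and a direct argument identifies the KMS
states with the Gibbs measures of the loop model (Proposition~\ref{prop:kms}). We deduce
that the three-dimensional toric code has a unique KMS$_\beta$ state for every $\beta>0$
other than the critical value $\beta_c$ (Corollary~\ref{cor:toric}). The same holds for the
gauge theory (Corollary~\ref{cor:gauge}). At $\beta_c$ we prove only that the
translation-invariant state is unique.

\medskip

Section~\ref{sec:prelim} collects the results on the Ising and random-cluster models that we
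need. Section~\ref{sec:sub} contains the proof of the main theorem. In
Section~\ref{sec:super} we give a short treatment of the supercritical phase and of
translation-invariant measures. We include it to make the application complete, and claim no
novelty for its conclusions. Section~\ref{sec:toric} deals with the toric code and the gauge
theory, and ends with the question that remains at the critical temperature.

\section{Preliminaries}\label{sec:prelim}

Throughout, $d\geq2$ and $0<x<1$. The letters $c$ and $C$ denote positive constants that
depend only on $d$ and $x$, and may change from line to line.

\subsection{The loop model}
Distances in $\Z^d$ are measured in the supremum norm $|\cdot|$. We put
$\Lambda_n=\{v:|v|\leq n\}$ and $S_n=\{v:|v|=n\}$, and write $E_n$ for the set of
nearest-neighbour edges with both ends in $\Lambda_n$. We identify a set $\omega$ of edges
with the subgraph that it spans, and write $\partial\omega$ for the set of its vertices of
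odd degree. We call $\omega$ \textit{even} if $\partial\omega=\emptyset$. Symmetric
difference is denoted by $\sd$, and we abbreviate $\{v\}\sd\{w\}$ to $[v,w]$.

For a finite set $H$ of edges and a finite set $A$ of vertices, let
\[
Z_H(A)=\sum_{\omega\subseteq H,\ \partial\omega=A}x^{|\omega|}.
\]
When $Z_H(A)>0$, we write $P_H^A$ for the probability measure that gives mass
$x^{|\omega|}/Z_H(A)$ to each $\omega$ in this sum. The points of $A$ are its
\textit{sources}. A \textit{Gibbs measure} is a Borel probability measure $\mu$ on the even
subgraphs of $\Z^d$ such that, for each $n$, the conditional law of $\omega\cap E_n$ given
$\omega\setminus E_n$ is $P_{E_n}^{A_n}$, where
$A_n=\partial(\omega\setminus E_n)\subseteq S_n$. Every weak limit point of the measures
$P^\emptyset_{E_n}$ is a Gibbs measure, and averaging produces a translation-invariant one.

\subsection{Ising correlations}
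By the high-temperature expansion, $\langle\sigma_A\rangle_H:=Z_H(A)/Z_H(\emptyset)$ is the
correlation of the spins in $A$ for the Ising model with coupling $\operatorname{artanh}x$
on the edges of $H$. Griffiths' inequalities say that
\begin{equation}\label{eq:gks}
\langle\sigma_A\rangle_H\langle\sigma_B\rangle_H\leq\langle\sigma_{A\sd B}\rangle_H
\quad\text{and}\quad
\langle\sigma_A\rangle_H\leq\langle\sigma_A\rangle_{H'}\ \text{ for }H\subseteq H'.
\end{equation}
In particular $\langle\sigma_{\partial T}\rangle_H\geq x^{|T|}$ for $T\subseteq H$, and so
\begin{equation}\label{eq:cost}
Z_H(A\sd\partial T)\leq x^{-|T|}Z_H(A).
\end{equation}
Let $G_H(v,w)=\langle\sigma_{[v,w]}\rangle_H$ and $G(v,w)=\sup_HG_H(v,w)$. Let
$x_c=\tanh J_c$, where $J_c$ is the critical coupling of the Ising model on $\Z^d$.

Suppose that $x<x_c$. By \cite{ABF} there exists $c_0>0$ such that
$G(v,w)\leq e^{-c_0|v-w|}$ for all $v,w$. Hence
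\[
\delta(t):=\sum_{z\in S_t}G(0,z)
\]
decays exponentially in $t$. We also use the Ornstein--Zernike asymptotics \cite{CIV}. There
are a strictly positive continuous function $\Psi$ on the Euclidean unit sphere, and a norm
$\xi$ on $\R^d$ that is real analytic away from $0$, such that
\begin{equation}\label{eq:oz}
G(0,z)=(1+o(1))\,\Psi\big(z/\|z\|_2\big)\,\|z\|_2^{-(d-1)/2}e^{-\xi(z)}
\quad\text{as }|z|\to\infty.
\end{equation}

\subsection{The random-cluster model}
Put $p=2x/(1+x)$. The free random-cluster measure $\phi_H$ gives $\eta\subseteq H$ a weight
proportional to $(p/(1-p))^{|\eta|}2^{k(\eta)}$, where $k(\eta)$ counts the components of
$\eta$ on the vertex set of $H$. We refer to \cite{Gr} for the FKG inequality, monotonicity
in $H$, and the comparison of boundary conditions. Let $\FF_A$ be the increasing event that
$\eta$ contains a finite subgraph $T$ with $\partial T=A$. The next lemma is standard; see
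\cite{GJ, ADTW}.

\begin{lemma}\label{lem:coupling}
We have $\phi_H(\FF_A)=\langle\sigma_A\rangle_H$. Let $\omega$ have law $P_H^A$, let
$\chi\subseteq H$ be an independent Bernoulli percolation of density $x$, and put
$\eta=\omega\cup\chi$. Then $\eta$ has law $\phi_H(\,\cdot\mid\FF_A)$. Given $\eta$, the
graph $\omega$ is uniformly distributed on $\{T\subseteq\eta:\partial T=A\}$.
\end{lemma}
\begin{proof}
A pair $\omega\subseteq\eta$ with $\partial\omega=A$ has probability
$x^{|\eta|}(1-x)^{|H|-|\eta|}/Z_H(A)$. For $\eta\in\FF_A$ the number of choices of $\omega$
is $2^{|\eta|+k(\eta)-N}$, where $N$ is the number of vertices of $H$. Since
$2x/(1-x)=p/(1-p)$, all three assertions follow.
\end{proof}

In particular, $G_H(v,w)$ is the $\phi_H$-probability that $v$ and $w$ are connected. In
Section~\ref{sec:super} we need three further results.
\begin{itemize}
\item[(R1)] For every $p$, the free and the wired measures on $E_n$ converge to the same
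    limit, which we denote by $\phi_p$ \cite{Ra}; see also \cite{Bd2, ADS}.
\item[(R2)] For each finite set $F$ of edges, $\eta\setminus F$ has at most one infinite
    component $\phi_p$-almost surely. This follows from \cite{BK} and finite energy.
\item[(R3)] Suppose that $d\geq3$ and $p>p_c:=2x_c/(1+x_c)$. Call a box of radius $L$
    \textit{good} if the restriction of $\eta$ to it has a component that touches all of its
    faces and contains every open path in the box of diameter at least $L$. Then the
    probability that $\Lambda_L$ is good tends to $1$ as $L\to\infty$, uniformly over
    boundary conditions on $\Lambda_{2L}$ \cite{Pi, Bd1}.
\end{itemize}

\subsection{KMS states}
Let $\tau$ be a strongly continuous action of $\R$ on a $C^*$-algebra, and let $\beta>0$. A
state $\psi$ is KMS$_\beta$ for $\tau$ when $\psi(ab)=\psi(b\tau_{i\beta}(a))$ for $a,b$ in
a dense $\tau$-invariant $*$-subalgebra of entire elements. The choice of subalgebra is
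immaterial \cite{BR}.

\section{Gibbs measures of the subcritical loop model}\label{sec:sub}

In this section $x<x_c$. For a finite set $F$ of edges, $\|\mu-\nu\|_F$ denotes the total
variation distance between the laws of $\omega\cap F$ under $\mu$ and $\nu$.

\begin{thm}\label{thm:sub}
Let $d\geq2$ and $0<x<x_c$. The measures $P^\emptyset_{E_N}$ converge weakly to a measure
$\ell_x$, and there is a constant $C$ with the following property. Suppose that $n\geq2$,
that $H\supseteq E_n$ is finite, that $A\cap\Lambda_{n-1}=\emptyset$, and that $Z_H(A)>0$.
Then
\begin{equation}\label{eq:main}
\|P_H^A-\ell_x\|_F\leq C\,|F|\,\frac{(\log n)^{8d}}{n^{(d-1)/2}}
\quad\text{for all }F\subseteq E_{\lfloor n/2\rfloor}.
\end{equation}
In particular, $\ell_x$ is the only Gibbs measure.
\end{thm}

We first deal with measures that have no sources.

\begin{lemma}\label{lem:local}
Let $U$ be a finite set of vertices, let $t\geq1$, and let $H_1\subseteq H_2$ be finite.
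Suppose that $H_1$ contains every edge that has an endpoint at distance less than $t$ from
$U$. Then the laws under $\phi_{H_1}$ and $\phi_{H_2}$ of the union of the components of
$\eta$ that meet $U$ are within $|U|\delta(t)$ in total variation. Consequently
$\|P^\emptyset_{H_1}-P^\emptyset_{H_2}\|_F\leq|U|\delta(t)$ whenever all endpoints of $F$
lie in $U$.
\end{lemma}
\begin{proof}
Let $K$ be a possible value of this union whose vertices are all at distance less than $t$
from $U$. Closing the edges of $K$ shows that its probability under $\phi_{H_i}$ is
\[
\Big(\frac p{1-p}\Big)^{|K|}2^{k(K)-|V(K)|}\,
\phi_{H_i}\big(\text{every edge that meets $V(K)$ is closed}\big),
\]
where $V(K)$ is the vertex set of $K$. The last event is decreasing, so this probability is
at least as large for $H_1$ as for $H_2$. Hence the total variation distance is at most the
$\phi_{H_2}$-probability that some $u\in U$ is connected to $u+S_t$, and this is at most
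$|U|\delta(t)$. The last assertion follows from Lemma~\ref{lem:coupling}, because a uniform
even subgraph of $\eta$ is chosen independently in each component.
\end{proof}

Next we isolate the lines that are forced by the sources. Fix $H$ and $A$ with $Z_H(A)>0$,
and fix orderings of $H$ and of $A$. We explore an \emph{arbitrary} $\omega\subseteq H$ as
follows. A walker starts at the first point of $A$. At each step it examines, in order, the
unexamined edges of $H$ at its position until it finds one in $\omega$, and it crosses that
edge. If there is no such edge, it jumps to the next point of $A$, or stops if none is left.
We call the parts of the walk between jumps \textit{trails}. Let $\Gamma$ be the set of
vertices visited and $\oG$ the set of edges examined. Each edge of $\oG$ has an endpoint in
$\Gamma$. No edge is crossed twice, so the walker is at any given vertex at most $b:=2d+1$
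times.

Suppose that $\partial\omega=A$. When a trail begins, the boundary of the uncrossed part of
$\omega$ is the set $A'$ of sources that have not yet started or ended a trail. Indeed, by
parity a trail that starts in $A'$ can only stop at another point of $A'$. And a trail that
starts at the end of an earlier one is trivial. So every trail starts and ends in $A$, and
$\omega\setminus\oG$ is even. It follows that
\begin{equation}\label{eq:markov}
\text{under $P_H^A$, given the exploration, $\omega\setminus\oG$ has law
$P^\emptyset_{H\setminus\oG}$.}
\end{equation}

For vertices $v_i\neq w_i$, let $\Ev(v_1,w_1;\dots;v_m,w_m)$ be the event that there are
times $s_1<t_1\leq s_2<t_2\leq\dots\leq s_m<t_m$ such that the walker goes from $v_i$ to
$w_i$ without jumping during $[s_i,t_i]$. Put
\[
h(B)=Z_H(A\sd B)/Z_H(A).
\]
The next lemma is a many-source form of the inequalities of Simon \cite{Si} and of the
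random-line estimates in \cite{Ai2, PV}.

\begin{lemma}\label{lem:chain}
With $B=[v_1,w_1]\sd\cdots\sd[v_m,w_m]$, we have
\[
P_H^A\big(\Ev(v_1,w_1;\dots;v_m,w_m)\big)\leq b^m\,h(B)\prod_{i=1}^mG(v_i,w_i).
\]
\end{lemma}
\begin{proof}
Let $\Ev_j$ be the event defined by the first $j$ pairs, with $\Ev_0$ the sure event. For a
set $D$ of vertices, let $W_D(\Ev_j)$ be the sum of $x^{|\omega|}$ over all $\omega\in\Ev_j$
with $\partial\omega=D$. The exploration is always the one that uses the list $A$. Since
$W_D(\Ev_0)=Z_H(D)$, it suffices to show that
\begin{equation}\label{eq:induct}
W_D(\Ev_j)\leq b\,G(v,w)\,W_{D\sd[v,w]}(\Ev_{j-1}),\quad\text{where }v=v_j,\ w=w_j.
\end{equation}

Fix $H'\subseteq H$, and run the walker in $H'$ from $v$ until it first reaches $w$.
Consider the possible outcomes in which it does so without jumping. Each consists of a set
$\overline\gamma$ of examined edges and a set $\gamma\subseteq\overline\gamma$ of crossed
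edges, with $\partial\gamma=[v,w]$. No configuration is compatible with two outcomes, so
\[
\sum_\gamma x^{|\gamma|}Z_{H'\setminus\overline\gamma}(\emptyset)\leq Z_{H'}([v,w]).
\]
By \eqref{eq:gks}, for every $D'$ we have $Z_{H'\setminus\overline\gamma}(D')\leq
Z_{H'\setminus\overline\gamma}(\emptyset)\langle\sigma_{D'}\rangle_{H'}$. Therefore
\begin{equation}\label{eq:onestep}
\sum_\gamma x^{|\gamma|}Z_{H'\setminus\overline\gamma}(D')
\leq Z_{H'}([v,w])\langle\sigma_{D'}\rangle_{H'}\leq G(v,w)Z_{H'}(D').
\end{equation}

Now fix $r\leq b$. Consider the histories of the exploration up to the $r$th time that the
walker is at $v$, and keep those in which $\Ev_{j-1}$ has already occurred. Write
$\overline\pi$ and $\pi$ for the edges examined and crossed in such a history. By
\eqref{eq:onestep} with $H'=H\setminus\overline\pi$, the configurations with boundary $D$
that have this history, and in which the walker then goes on to $w$ without jumping, have
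total weight at most
\[
G(v,w)\,x^{|\pi|}Z_{H\setminus\overline\pi}\big(D\sd[v,w]\sd\partial\pi\big).
\]
This is $G(v,w)$ times the weight of the configurations with boundary $D\sd[v,w]$ that have
the same history. Those configurations lie in $\Ev_{j-1}$, and distinct histories give
disjoint sets of them. Summing over the histories, and then over $r$, gives
\eqref{eq:induct}.
\end{proof}

However many sources there are, the trails are sparse away from them.

\begin{lemma}\label{lem:size}
There is a constant $K_1$ such that, for all sufficiently large $M$, if
$H\supseteq E_{2M}$ and $A\cap\Lambda_{2M}=\emptyset$, then
\[
P_H^A\big(|\Gamma\cap\Lambda_M|>K_1M\big)\leq e^{-M}.
\]
\end{lemma}
\begin{proof}
An \textit{excursion} is a maximal part of a trail that stays in $\Lambda_{2M}$. Each
excursion starts in $S_{2M}$. We bound the number of excursions that meet $\Lambda_M$, and
then the size of each.

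If $k$ excursions meet $\Lambda_M$, then $\Ev(v_1,w_1;\dots;v_k,w_k)$ occurs for some
$v_i\in S_{2M}$ and $w_i\in S_M$. Choose $\varepsilon>0$ with
$x^{-d\varepsilon}\leq e^{c_0/2}$. Divide $\Lambda_{2M}$ into at most $N$ cells of diameter
at most $\varepsilon M$, where $N$ does not depend on $M$. Pair up the $2k$ points
$v_i,w_i$ within cells as far as possible, and pair the remaining points, of which there are
at most $N$, arbitrarily. Joining each pair by a shortest path gives $T\subseteq E_{2M}$
with $\partial T=[v_1,w_1]\sd\cdots\sd[v_k,w_k]$ and $|T|\leq(d\varepsilon k+2dN)M$. By
Lemma~\ref{lem:chain} and \eqref{eq:cost}, the probability that $k$ excursions meet
$\Lambda_M$ is at most
\[
(4M+1)^{2dk}\,b^k\,e^{-c_0kM}x^{-(d\varepsilon k+2dN)M}
\leq(4M+1)^{2dk}\,b^k\big(e^{-c_0k/2}x^{-2dN}\big)^M.
\]
Fix $k$ with $e^{-c_0k/2}x^{-2dN}\leq e^{-2}$. For large $M$ this probability is then at
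most $e^{-M}/2$.

Next fix $L$ with $b\,\delta(L)\leq e^{-1}$. Given an excursion, let $z_0$ be its first
point, and let $z_{i+1}$ be its first point after $z_i$ at distance $L$ from $z_i$. If $z_m$
is defined, then $\Ev(z_0,z_1;z_1,z_2;\dots;z_{m-1},z_m)$ occurs. The corresponding set $B$
is $[z_0,z_m]$, and $h(B)\leq x^{-4dM}$ by \eqref{eq:cost}. Summing the bound of
Lemma~\ref{lem:chain} over $z_0,\dots,z_m$, we see that $z_m$ is defined for some excursion
with probability at most $(4M+1)^de^{-m}x^{-4dM}$. This is at most $e^{-M}/2$ if
$m=\lceil CM\rceil$ for a suitable $C$. If $z_m$ is not defined, then the excursion visits
at most $m(2L+1)^d$ vertices. So $|\Gamma\cap\Lambda_M|\leq km(2L+1)^d$ with probability at
least $1-e^{-M}$.
\end{proof}

The following lemma is the only place in the proof of Theorem~\ref{thm:sub} where we use
\eqref{eq:oz}.

\begin{lemma}\label{lem:convex}
There are constants $K_2\geq7$ and $C$ such that, for all sufficiently large $M$, if
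$H\supseteq E_n$ with $n\geq K_2M$, then
\[
G(0,w)^2\leq C\,G_H(u,w)\,G_H(-u,w)
\quad\text{whenever }M\leq|w|\leq2M\text{ and }|u|\leq\sqrt M.
\]
\end{lemma}
\begin{proof}
The second derivatives of $\xi$ are homogeneous of degree $-1$. So
\[
\xi(w-u)+\xi(w+u)-2\xi(w)\leq C|u|^2/M\leq C.
\]
The other factors in \eqref{eq:oz} are comparable at $w-u$, $w$ and $w+u$. Thus
$G(0,w)^2\leq C\,G(u,w)G(-u,w)$. Lemma~\ref{lem:local}, with $U=\{\pm u\}$ taken one point
at a time, gives $G(\pm u,w)-G_H(\pm u,w)\leq\delta(n-2M)$. If $K_2$ is large, this is at
most $x^{4dM}/2\leq G(\pm u,w)/2$. Hence $G\leq2G_H$ at the points in question.
\end{proof}

\begin{prop}\label{prop:visit}
Suppose that $n$ is sufficiently large, that $H\supseteq E_n$, and that
$A\cap\Lambda_{n-1}=\emptyset$. Then, for any choice of the orderings,
\[
P_H^A(0\in\Gamma)\leq C(\log n)^{6d}\,n^{-(d-1)/2}.
\]
\end{prop}
\begin{proof}
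Put $M=\lfloor n/K_2\rfloor$, $R=\lfloor\sqrt M\rfloor$ and $t=\lceil\log^2M\rceil$. Let
$Y=\{w:M\leq|w|\leq2M\}$, and for $u\in\Lambda_R$ define
\[
Q(u)=\sum_{w,w'\in Y}G_H(u,w)\,G_H(u,w')\,h([w,w']).
\]

We first bound $P_H^A(0\in\Gamma)$ in terms of $Q$. Fix integers $m,m'\in[M,2M]$. A trail
through $0$ meets $S_m$ before it visits $0$, and meets $S_{m'}$ afterwards. So
$\Ev(w,0;0,w')$ occurs for some $w\in S_m$ and $w'\in S_{m'}$. Applying
Lemma~\ref{lem:chain} and averaging over $m$ and $m'$, we obtain
\[
P_H^A(0\in\Gamma)\leq\frac{b^2}{M^2}\sum_{w,w'\in Y}G(0,w)\,G(0,w')\,h([w,w']).
\]
For every $u\in\Lambda_R$, Lemma~\ref{lem:convex} and the inequality of arithmetic and
geometric means give
\[
G(0,w)G(0,w')\leq C\big(G_H(u,w)G_H(u,w')+G_H(-u,w)G_H(-u,w')\big).
\]
Averaging over $u$, we conclude that
\begin{equation}\label{eq:upper}
P_H^A(0\in\Gamma)\leq\frac{C}{M^2R^d}\sum_{u\in\Lambda_R}Q(u).
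\end{equation}

Now we bound $Q$. Let $(\omega,\eta)$ be the coupling of Lemma~\ref{lem:coupling}, and write
$\eta(u)$ for the vertex set of the component of $u$ in $\eta$. The events
$\FF_{A\sd[w,w']}$, $\{w\in\eta(u)\}$ and $\{w'\in\eta(u)\}$ are increasing, and their
intersection is contained in $\FF_A$. So the FKG inequality for $\phi_H$ shows that
\[
G_H(u,w)\,G_H(u,w')\,h([w,w'])\leq\phi_H\big(w,w'\in\eta(u)\,\big|\,\FF_A\big).
\]
Therefore
\begin{equation}\label{eq:lower}
\sum_{u\in\Lambda_R}Q(u)\leq\EE X,\quad\text{where }X=\sum_{u\in\Lambda_R}|\eta(u)\cap Y|^2.
\end{equation}

By \eqref{eq:markov} and Lemma~\ref{lem:coupling}, given the exploration,
$\eta\setminus\oG$ has law $\phi_{H\setminus\oG}$. So, except with probability
$(4M+1)^d\delta(t)$, no $y\in\Lambda_{2M}$ is connected to $y+S_t$ in $\eta\setminus\oG$.
Suppose that this is so. If $y\in\Lambda_{2M}$ is connected to $y+S_t$ by a path in $\eta$,
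then the path uses an edge of $\oG$, and the first such edge shows that $y$ is within
distance $t$ of $\Gamma$. Since $t\leq R\leq M-R$, this applies to both $u$ and $w$ whenever
$u\in\Lambda_R$ and $w\in\eta(u)\cap Y$. Hence
\[
X\leq(2t+1)^{3d}\,|\Gamma\cap\Lambda_{2R}|\,|\Gamma\cap\Lambda_{3M}|^2.
\]
We have $6M<n$, so Lemma~\ref{lem:size} applies at the scales $2R$ and $3M$. It follows that
$X\leq Ct^{3d}RM^2$, except with probability
\[
(4M+1)^d\delta(t)+e^{-2R}+e^{-3M}.
\]
This probability decays faster than any power of $M$, and $X\leq(4M+1)^{3d}$ always. So
$\EE X\leq Ct^{3d}RM^2$. Combining this with \eqref{eq:upper} and \eqref{eq:lower} gives
$P_H^A(0\in\Gamma)\leq Ct^{3d}R^{1-d}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
The limit $\ell_x$ exists by Lemma~\ref{lem:local}. To prove \eqref{eq:main} we may assume
that $n$ is large. Let $U$ be the set of endpoints of $F$, and put
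$t=\lceil\log^2n\rceil$. If $y$ is within distance $t$ of $U$, then
$y+\Lambda_{\lfloor n/4\rfloor}\subseteq\Lambda_{n-1}$, so we can apply
Proposition~\ref{prop:visit} with $y$ in place of $0$. Thus $\Gamma$ comes within distance
$t$ of $U$ with probability at most
\[
C\,|F|\,(2t+1)^d(\log n)^{6d}\,n^{-(d-1)/2}.
\]
If it does not, then $H\setminus\oG$ contains every edge with an endpoint at distance less
than $t$ from $U$. By \eqref{eq:markov} and Lemma~\ref{lem:local}, the conditional law of
$\omega\cap F$ is then within $2|F|\delta(t)$ of its law under $\ell_x$. This proves
\eqref{eq:main}.

The restriction of a Gibbs measure to $E_n$ is an average of measures $P^A_{E_n}$ with
$A\subseteq S_n$. Letting $n\to\infty$ in \eqref{eq:main} shows that it equals $\ell_x$.
\end{proof}

\begin{remark}
The exponent $(d-1)/2$ cannot be improved. Take $A=\{ne_1,-ne_1\}$, let $H$ be a much larger
box, and put $t=\lceil\log^2n\rceil$. By the FKG inequality and \eqref{eq:oz}, the origin is
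connected to $A$ in $\eta$ with probability at least
\[
G_H(0,ne_1)^2/G_H(-ne_1,ne_1)\geq c\,n^{-(d-1)/2}.
\]
Except with probability $\delta(t)$, this forces $\Gamma$ to meet $\Lambda_t$, and then
$\omega$ contains a path from $S_t$ to $S_{2t}$. Under $\ell_x$ such a path has probability
at most $|S_t|\delta(t)$. So $\|P_H^A-\ell_x\|_{E_{2t}}\geq c\,n^{-(d-1)/2}$ for large $n$.
\end{remark}

\section{Gibbs measures of the supercritical and critical loop models}\label{sec:super}

\begin{thm}\label{thm:super}
\leavevmode
\begin{itemize}
\item[(I)] If $d\geq3$ and $x_c<x<1$, then there is exactly one Gibbs measure.
\item[(II)] If $d\geq2$ and $0<x<1$, then there is exactly one translation-invariant Gibbs
    measure.
\end{itemize}
\end{thm}

Part (I) is due to Hansen and Klausen \cite{HK}. We deduce both parts from one criterion.
Let $\omega$ be distributed according to a Gibbs measure $\mu$, let $\chi$ be an independent
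Bernoulli percolation of density $x$ on $\Z^d$, and put $\eta=\omega\cup\chi$. Given
$\omega\setminus E_n$, the restriction of $(\omega,\eta)$ to $E_n$ is the coupling of
Lemma~\ref{lem:coupling} with $A=A_n$. By the FKG inequality, $\eta$ stochastically
dominates $\phi_p$.

\begin{lemma}\label{lem:criterion}
At most one Gibbs measure has the following property: almost surely, for every $m$, all
infinite components of $\omega\setminus E_m$ lie in a single component of
$\eta\setminus E_m$.
\end{lemma}
\begin{proof}
Suppose that $\mu$ has this property, and fix $m$. The set $A_m$ has even cardinality, and
each finite component of $\omega\setminus E_m$ contains an even number of its points. The
remaining points of $A_m$ lie in one component of $\eta\setminus E_m$. So there is almost
surely a finite $T\subseteq\eta\setminus E_m$ with $\partial T=A_m$. Once $T\subseteq E_n$,
the graph $(\omega\cap(E_n\setminus E_m))\sd T$ has boundary $A_n$. Hence the event
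\[
\mathcal G_n=\{\eta\cap(E_n\setminus E_m)\in\FF_{A_n}\}
\]
has probability tending to $1$ as $n\to\infty$.

Condition on $A_n$ and on $\eta\cap(E_n\setminus E_m)$. On $\mathcal G_n$ the constraint
$\FF_{A_n}$ is already satisfied, so the law of $\eta\cap E_m$ lies between the free and the
wired measures on $E_m$. Letting $n\to\infty$ and then $m\to\infty$, we see from (R1) that
$\eta$ has law $\phi_p$.

Now condition on $A_n$ and on $\eta\cap E_n$. Then $\omega\cap E_n$ is uniform on a coset of
the group of even subgraphs of $\eta\cap E_n$. On $\mathcal G_n$ this coset has a
representative that is disjoint from $E_m$. So $\omega\cap E_m$ is uniform on the group
\[
\{z\cap E_m:z\subseteq\eta\cap E_n,\ \partial z=\emptyset\}.
\]
These finite groups increase with $n$, and are eventually equal to a group that depends only
on $\eta$. Thus the law of $\omega\cap E_m$ is determined by $\phi_p$.
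\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:super}]
Existence was noted in Section~\ref{sec:prelim}, so it suffices to verify the property in
Lemma~\ref{lem:criterion}.

For (I), choose $\varepsilon>0$ with $p':=(1-\varepsilon)p>p_c$. Write
$\chi=\chi'\cup\chi''$, where $\chi'$ and $\chi''$ are independent Bernoulli percolations,
$\chi'$ has density $(1-\varepsilon)x$, and $\chi''$ has positive density. We claim that
$\omega\cup\chi'$ dominates $\phi_{p'}$.

Let $\theta$ be an independent Bernoulli percolation of density $1-\varepsilon$. Then
$\omega\cup\chi'$ has the same law as $\omega\cup(\chi\cap\theta)$, which contains
$\eta\cap\theta$. Work in $E_n$, conditionally on $A_n$, and fix an edge $e$. Given the rest
of $\eta$, the edge $e$ is open with probability at least $p/(2-p)$, and with probability at
least $p$ if its endpoints are connected off $e$. So, given the rest of $\eta\cap\theta$,
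the corresponding bounds are $(1-\varepsilon)p/(2-p)\geq p'/(2-p')$ and $p'$. Holley's
criterion \cite[Theorem~4.8]{GHM} now proves the claim. We may therefore construct
$\zeta\subseteq\omega\cup\chi'$ with law $\phi_{p'}$, in such a way that
$(\omega,\chi',\zeta)$ is independent of $\chi''$.

By (R3) and \cite{LSS}, if $L$ is large then the set of $y\in\Z^d$ for which $Ly+\Lambda_L$
is good for $\zeta$ dominates a Bernoulli site percolation of density close to $1$. The
complement of the infinite cluster of such a percolation has only finite components
\cite{GHK}. The crossing components of neighbouring good boxes are connected to each other.
So, almost surely, every infinite connected subgraph of $\Z^d$ has infinitely many vertices
within distance $2L$ of the infinite component of $\zeta$. By (R2), all but finitely many
vertices of that component lie in the unique infinite component $\mathcal C$ of
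$\zeta\setminus E_m$.

Let $K$ be an infinite component of $\omega\setminus E_m$. We have shown that there are
infinitely many disjoint paths of length at most $2dL$ from $K$ to $\mathcal C$ that avoid
$E_m$. They can be chosen independently of $\chi''$, so almost surely one of them is
contained in $\chi''$. Thus $K$ is connected to $\mathcal C$ in $\eta\setminus E_m$. This
proves (I).

For (II), put $x=e^s$ and $f_n^A(s)=|E_n|^{-1}\log Z_{E_n}(A)$, where $A\subseteq S_n$ has
even cardinality. This function is convex in $s$, and its derivative is the mean density of
$\omega$ under $P^A_{E_n}$. The set $A$ is the boundary of a graph with all its vertices in
$S_n$, so \eqref{eq:cost} gives $f_n^A-f_n^\emptyset=O(|s|/n)$, uniformly in $A$. The
functions $f_n^\emptyset$ converge to the random-cluster pressure, up to an analytic term
and a change of variable. By (R1) and \cite[Theorem~4.63]{Gr}, this limit is
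differentiable. So the derivatives of the $f_n^A$ converge to its derivative, uniformly in
$A$. Hence, for every Gibbs measure, the mean density of $\eta$ in $E_n$ converges to the
edge density of $\phi_p$. If the Gibbs measure is translation invariant, then $\eta$ has the
same one-edge marginals as $\phi_p$, because it dominates $\phi_p$. So it has law $\phi_p$,
and the property in Lemma~\ref{lem:criterion} follows from (R2).
\end{proof}

\section{KMS states of the three-dimensional toric code}\label{sec:toric}

\subsection{The toric code}
From now on $d=3$. We use the dual of the usual convention, and place a qubit on each face
$f$ of the cubic lattice. Let $\Alg=\bigotimes_fM_2(\C)$, and let $X_f$ and $Z_f$ be the
Pauli matrices at $f$. For each edge $e$ and each unit cube $q$, put
\[
a_e=\prod_{f\supset e}X_f\quad\text{and}\quad b_q=\prod_{f\subset q}Z_f.
\]
These are commuting self-adjoint unitaries, called the \textit{stabilisers}. The formal
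Hamiltonian is $-\sum_ea_e-\sum_qb_q$. A \textit{Pauli string} is a finite tensor product of
Pauli matrices. Pauli strings are self-adjoint unitaries, and they span the local algebra.
The dynamics is given on them by
\[
\tau_t(P)=Pe^{itc_P},\quad\text{where }c_P=2\sum_{S\,:\,SP=-PS}S
\]
and the sum runs over the finitely many stabilisers that anticommute with $P$.

Let $\DD$ be the $C^*$-algebra generated by the stabilisers. A character of $\DD$ is
determined by the set $\omega$ of edges and the set $\kappa$ of cubes at which it takes the
value $-1$. Since $\prod_{e\ni v}a_e=1$ for each vertex $v$, the graph $\omega$ is even.
Conjugation by $Z_f$ adds the boundary of $f$ to $\omega$, and conjugation by $X_f$ adds the
two cubes that contain $f$ to $\kappa$. These moves generate a dense subgroup of the compact
group $\Omega$ of all pairs $(\omega,\kappa)$ with $\omega$ even. So $\DD=C(\Omega)$.

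For finite sets $U$ and $W$ of faces, write $X_U=\prod_{f\in U}X_f$ and
$Z_W=\prod_{f\in W}Z_f$. The product $X_UZ_W$ commutes with every stabiliser if and only if
$W$ is a cycle and $U$ is a cocycle modulo $2$. Both $H_2(\R^3;\Z/2)$ and
$H^2_c(\R^3;\Z/2)$ vanish, so $Z_W$ is then a product of elements $b_q$ and $X_U$ is a
product of elements $a_e$. Thus a Pauli string either belongs to $\DD$ or anticommutes with
a stabiliser. Averaging over conjugation by more and more stabilisers therefore gives a
conditional expectation $\Phi:\Alg\to\DD$ that annihilates every Pauli string outside $\DD$.

\subsection{KMS states and Gibbs measures}
Fix $\beta>0$ and put $x=e^{-2\beta}$. Let $\nu_x$ be the law of the random set $\kappa$
that contains each cube independently with probability $x/(1+x)$. We identify states of
$\DD$ with probability measures on $\Omega$.

\begin{prop}\label{prop:kms}
The map $\mu\mapsto(\mu\otimes\nu_x)\circ\Phi$ is a translation-equivariant affine
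bijection from the Gibbs measures of the loop model on $\Z^3$ with parameter
$x=e^{-2\beta}$ onto the KMS$_\beta$ states of $(\Alg,\tau)$.
\end{prop}
\begin{proof}
We first show that a state $\psi$ is KMS$_\beta$ if and only if $\psi=\psi\circ\Phi$ and
\begin{equation}\label{eq:rn}
\psi(PgP)=\psi(ge^{-\beta c_P})\quad\text{for all $g\in\DD$ and all Pauli strings $P$.}
\end{equation}
Suppose that $\psi$ is KMS$_\beta$. Stabilisers are fixed by $\tau$, so they lie in the
centraliser of $\psi$. If $P$ anticommutes with a stabiliser $S$, then
$\psi(P)=\psi(SPS)=-\psi(P)$; this is the argument used for traces on twisted group algebras
in \cite[Lemma~2.1]{AS}. So $\psi=\psi\circ\Phi$. The KMS condition with $a=P$ and $b=gP$
gives \eqref{eq:rn}. Conversely, suppose that both conditions hold. We must show that
$\psi(PP')=\psi(P'Pe^{-\beta c_P})$ for Pauli strings $P$ and $P'$. If $P'P\notin\DD$, then
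both sides vanish. If $g=P'P\in\DD$, then $PP'=PgP$, and the identity is \eqref{eq:rn}.

It remains to find the measures on $\Omega$ that satisfy \eqref{eq:rn}. The function
$e^{-\beta c_P}$ is $x$ raised to the change in $|\omega|+|\kappa|$ that conjugation by $P$
causes. So \eqref{eq:rn} says that, for every finite group of moves, the conditional measure
on each orbit is proportional to $x^{|\omega|+|\kappa|}$, where only the edges and cubes
that are moved are counted. The boundaries of the faces in $\Lambda_n$ generate all the even
subgraphs of $E_n$. Hence the law $\mu$ of $\omega$ is a Gibbs measure.

Now take a box of $N$ cubes, and condition on $\omega$ and on $\kappa$ outside the box. The
moves inside the box generate all changes of $\kappa$ of even size. So $\kappa$ is
distributed inside the box according to $\nu_x$, conditioned on its parity. Under $\nu_x$,
the parity of $\kappa$ in any $j$ cubes has bias $(\tanh\beta)^j$, which tends to $0$ as
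$j\to\infty$. Letting $N\to\infty$ shows that $\kappa$ has law $\nu_x$ and is independent of
$\omega$. Conversely, $\mu\otimes\nu_x$ satisfies \eqref{eq:rn} for every Gibbs measure
$\mu$.
\end{proof}

Define $\beta_c$ by $e^{-2\beta_c}=x_c$, where $x_c$ is the critical value for $\Z^3$.

\begin{cor}\label{cor:toric}
For every $\beta\in(0,\infty)$ with $\beta\neq\beta_c$, the three-dimensional toric code has
exactly one KMS$_\beta$ state. At $\beta=\beta_c$ it has exactly one translation-invariant
KMS$_\beta$ state.
\end{cor}
\begin{proof}
Combine Proposition~\ref{prop:kms} with Theorem~\ref{thm:sub} if $\beta>\beta_c$, and with
Theorem~\ref{thm:super} if $\beta\leq\beta_c$.
\end{proof}

In the same convention, the Ising gauge theory has a spin $s_f=\pm1$ on each face, and formal
Hamiltonian $-\sum_e\prod_{f\supset e}s_f$.

\begin{cor}\label{cor:gauge}
For every $\beta\in(0,\infty)$ with $\beta\neq\beta_c$, the three-dimensional Ising gauge
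theory has exactly one Gibbs measure at inverse temperature $\beta$. At $\beta=\beta_c$ it
has exactly one translation-invariant Gibbs measure.
\end{cor}
\begin{proof}
Existence is standard. Fix a Gibbs measure, and let $\omega$ be the set of edges $e$ with
$\prod_{f\supset e}s_f=-1$. Flipping $s_f$ adds the boundary of $f$ to $\omega$, so the law
of $\omega$ is a Gibbs measure of the loop model with $x=e^{-2\beta}$. Flipping the six
spins of a cube does not change the energy, and so preserves the measure. Hence
$\prod_{f\in U}s_f$ has mean zero unless the finite set $U$ is a cocycle, and in that case
it is a function of $\omega$. So the measure is determined by the law of $\omega$, and
Theorems~\ref{thm:sub} and~\ref{thm:super} apply.
\end{proof}

\subsection{A question of uniqueness at the critical temperature}
We expect the KMS$_{\beta_c}$ state to be unique as well, but we have not proved this. By
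Proposition~\ref{prop:kms} and Theorem~\ref{thm:super}(II), the question is whether every
Gibbs measure of the critical loop model on $\Z^3$ is translation invariant. Neither of our
methods applies there. Lemma~\ref{lem:chain} remains true at $x_c$, but
Lemmas~\ref{lem:size} and~\ref{lem:convex} depend on exponential decay of the two-point
function. And the proof of Theorem~\ref{thm:super}(I) needs an infinite cluster to which the
forced lines can attach.

\end{document}
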